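\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Gaussian law for the polynomials of embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus distribution of a graph, the numbers of its circuit partitions, and the coefficients of the topological Tutte polynomials all record how many curves or pieces result from independent local choices. We prove that these distributions obey a Gaussian law on every graph. For any connected graph with $m$ edges, the genus of a uniformly random orientable embedding is within Wasserstein distance $O((\log m)^{5/2})$ of the normal law with the same mean and variance, and the implied constant is absolute. Genus distributions are therefore asymptotically normal along every sequence of graphs for which the variance grows faster than $(\log m)^5$. The same bound holds for the number of circuits in a random circuit partition of any Eulerian graph, and for each of the three exponents of the Las Vergnas polynomial of any graph in a pseudo-surface. We also obtain a joint limit theorem for those three exponents. No such law holds for general matroid perspectives.
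\end{abstract}

\maketitle

\section{Introduction}

In \cite{Las78}, Las Vergnas studied the number of ways to divide a $4$-regular graph in a surface into $k$ non-crossing circuits. For the sphere, torus and projective plane he expressed these numbers through his Tutte polynomial of a morphism of matroids \cite{Las80}. Ellis-Monaghan and Moffatt \cite{EMM} extended his polynomial to graphs in pseudo-surfaces, and placed the circuit counts in the setting of ribbon graphs, where they make sense in every genus. There they sit beside the polynomials of Bollob\'as and Riordan \cite{BR} and of Krushkal \cite{Kr}. A close relative is the genus distribution of Gross and Furst \cite{GF}, which counts the orientable embeddings of an abstract graph by genus, or equivalently by number of faces.

A basic question about all of these sequences is what shape they have. Gross, Robbins and Tucker \cite{GRT} conjectured that every genus distribution is log-concave, but Mohar \cite{Mo} has shown that this is false. Asymptotic normality is known for special families. These include bouquets and randomly glued polygons \cite{CP1,CP2}, where exact formulas are available, and families built by repeating a fixed piece along a line \cite{ZPC}, where there is a transfer matrix. For the number of components of a random spanning subgraph there are central limit theorems on lattices \cite{Pe,Zh}, which use translation invariance. We know of no earlier result on the limiting shape that applies to arbitrary graphs.

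We prove such a result here. Write $\DD(Y)$ for the Wasserstein distance between a random variable $Y$ and the normal law with the same mean and variance. We do not rescale $Y$. We show that there is an absolute constant $C$ such that, for every connected graph with $m\geq 2$ edges, the genus $g$ of a uniformly random orientable embedding satisfies
\begin{equation}\label{e.main}
\DD(g)\leq C(\log m)^{5/2}.
\end{equation}
Nothing is assumed about degrees, connectivity or symmetry. The standard deviation of $g$ can be of order $\sqrt m$, and an integer-valued variable with standard deviation at least $1$ has $\DD$ bounded below by a positive constant. Thus only the power of the logarithm can be improved. The same bound holds for circuit partitions of Eulerian graphs, for Las Vergnas' non-crossing circuits in every surface, for each exponent of the Las Vergnas polynomial, and, in the orientable case, for each exponent of the Bollob\'as--Riordan and Krushkal polynomials. It fails for general matroids.

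The difficulty is that the number of circuits is not a sum of local terms: the effect of one choice depends on how long curves join up far away. We overcome this by showing that the \emph{variance} of the count is insensitive to the local choices. The proof has three steps. First we bound a sum of martingales, one for each component. This step uses the cluster exploration of Aizenman, Kesten and Newman \cite{AKN}, weighted in the spirit of Hutchcroft \cite{Hu}, and is akin to the decision tree inequalities of \cite{OS,SS}. Next, an exact identity expresses the sensitivity of the variance in terms of that sum. Finally we run Lindeberg's replacement argument along a martingale, as in \cite{Bo,Ro}, but with a random remaining variance.

One range is left open. The bound \eqref{e.main} gives asymptotic normality only when the variance grows faster than $(\log m)^5$. It therefore does not recover the known result for bouquets, whose variance has order $\log m$, and we do not prove that an unbounded variance always suffices. In Section~\ref{ss.var} we give simple conditions under which the variance is large enough.

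\section{Background}

\subsection{Embedded graphs and their polynomials}\label{ss.eg}
Graphs may have loops and multiple edges. For $G=(V,E)$ and $A\subseteq E$, we write $c(A)$ for the number of components of $(V,A)$, and $n(A)=|A|-|V|+c(A)$ for its nullity.

Suppose that $G$ is drawn in a pseudo-surface $\Sigma$, and let $\rho(A)$ be the number of regions of $(V,A)$ in $\Sigma$. We use two facts from \cite[Section~4]{EMM}. There is an abstract graph $G^\dagger$ with edge set $E$ such that $\rho(A)$ is the number of components of its spanning subgraph with edge set $E\setminus A$. Also, for $e\notin A$,
\begin{equation}\label{e.persp}
c(A\cup\{e\})<c(A)\implies \rho(A\cup\{e\})=\rho(A).
\end{equation}
The \emph{Las Vergnas polynomial} is given by
\[
L_{G\subset\Sigma}(x+1,y+1,z)=\sum_{A\subseteq E}x^{c(A)-c(E)}\,y^{\rho(A)-\rho(\emptyset)}\,z^{\zeta(A)},
\]
where $\zeta(A)=|E|-|A|-\rho(E)+\rho(A)+c(E)-c(A)$. Dividing the coefficients on the right by $2^{|E|}$ gives the joint distribution of the three exponents for a uniformly random $A$.

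If $G$ is a ribbon graph, $f(A)$ is the number of boundary components of $(V,A)$, and $\gamma(A)=2c(A)-|V|+|A|-f(A)$ is its Euler genus. We have $f_G(A)=f_{G^*}(E\setminus A)$. The sets $A$ with $f(A)=k$ correspond to the partitions of the medial graph of $G$ into $k$ non-crossing circuits \cite[Section~6]{EMM}. The partial dual $G^A$ has Euler genus $2c(E)+|E|-f(A)-f(E\setminus A)$; see \cite{GMT}, where its distribution is introduced.

A \emph{rotation system} of a connected graph is a choice of a cyclic permutation of the half-edges at each vertex. Let $R$ be the product of these cycles and let $\iota$ exchange the two halves of each edge. The faces of the associated orientable embedding are the cycles of $R\iota$. If there are $F$ of them, the genus is $g=(2-|V|+|E|-F)/2$. The \emph{genus distribution} is the distribution of $g$ for a uniformly random rotation system.

\subsection{Independent bits}\label{ss.bits}
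Throughout, $C$ denotes an absolute constant whose value may change from line to line. If $Y$ has mean $\mu$ and variance $\sigma^2$, and $Z$ is standard normal, we put
\[
\DD(Y)=\sup_\psi\,\bigl|\E\psi(Y)-\E\psi(\mu+\sigma Z)\bigr|,
\]
where $\psi$ ranges over the $1$-Lipschitz functions on $\mathbb R$. Approximating indicator functions by Lipschitz ones gives, for $\sigma>0$, the standard bound
\begin{equation}\label{e.kol}
\sup_t\,\bigl|\PP(Y\leq\mu+t\sigma)-\PP(Z\leq t)\bigr|\leq 2\sqrt{\DD(Y)/\sigma}.
\end{equation}

Let $X_1,\dots,X_n$ be independent $\{0,1\}$-valued variables with $\PP(X_j=1)=p_j$, and set
\[
L=1+\log n,\qquad s_j=\sqrt{p_j(1-p_j)},\qquad \chi_j=(X_j-p_j)/s_j .
\]
We allow $p_j\in\{0,1\}$, in which case $\chi_j=0$. For a function $h$ on $\{0,1\}^n$, let $\Delta_jh$ be its value with the $j$th bit set to $1$, minus its value with that bit set to $0$. Then $\E[h\chi_j]=s_j\E[\Delta_jh]$, and Bessel's inequality gives $\sum_j\E[h\chi_j]^2\leq\Var h$.

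We will reveal the bits in a uniformly random order, independent of their values. Let $\F_t$ record the first $t$ indices and their bits. Conditionally on $\F_t$ the bits are again independent, with the revealed ones now deterministic. So every statement proved for all $(p_j)$ may be applied conditionally. For non-negative $\F_t$-measurable quantities $y_{t,j}$, put
\[
\SSS(y_{t,j})=\sum_{t=0}^{n-1}\frac1{n-t}\;\E\!\!\sum_{j\text{ unrevealed at time }t}\!\! y_{t,j}.
\]
This is the expected total of the $y_{t,j}$ when, at each time $t$, $j$ is the next index revealed. Since $\sum_t 1/(n-t)\leq L$,
\begin{equation}\label{e.harm}
\SSS(y_{t,j})\leq L\max_t\,\E\sum_{j\text{ unrevealed at time }t} y_{t,j}.
\end{equation}
When $j$ is revealed next, the martingale $\E[h\mid\F_t]$ changes by $\E[h\chi_j\mid\F_t]\,\chi_j$. Hence
\begin{equation}\label{e.vardec}
\Var h=\SSS\bigl(\E[h\chi_j\mid\F_t]^2\bigr).
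\end{equation}

\section{Switch systems}\label{s.sw}

All of our statistics count the components of a graph that is assembled from independent local choices. In this section we set up a common framework for them and study how the variance of the count responds to those choices.

\subsection{Definitions}

\begin{definition}
A \emph{switch system of width $k$} consists of a finite set $U$ of \emph{ports}, a graph $\Gamma$ on $U$, and \emph{switches} $j=1,\dots,n$. Switch $j$ has a set $T_j\subseteq U$ of at most $k$ ports and two graphs $\Gamma_j^0,\Gamma_j^1$ on $T_j$. Each port has a \emph{weight} in $[-1,1]$, and every edge of these graphs joins two ports of equal weight.

For $x\in\{0,1\}^n$, let $\Gamma(x)=\Gamma\cup\bigcup_j\Gamma_j^{x_j}$. The weight $\varepsilon(K)$ of a component $K$ of $\Gamma(x)$ is the common weight of its ports. The \emph{count} and the \emph{local counts} are
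\[
h(x)=\sum_K\varepsilon(K),\qquad m_j(x)=\sum_{K\,:\,K\cap T_j\neq\emptyset}\varepsilon(K),
\]
where $K$ runs over the components of $\Gamma(x)$.
\end{definition}

Changing $x_j$ does not affect the components that avoid $T_j$. Thus
\begin{equation}\label{e.local}
h-m_j\text{ does not depend on }x_j .
\end{equation}
As $|m_j|\leq k$, it follows that $|\Delta_jh|\leq 2k$.

\begin{definition}
A switch system is \emph{two-level} if for each $j$ there is a constant $\kappa_j$ with the following property: whenever changing $x_j$ alone changes $m_j$, the two values of $m_j$ have sum $\kappa_j$. We may take $|\kappa_j|\leq 2k$.
\end{definition}

For example, if $m_j$ only takes the values $1$ and $2$, then $\kappa_j=3$.

For the rest of this section we fix a switch system of width $k$, and evaluate all functions at independent bits $X_1,\dots,X_n$ as in Section~\ref{ss.bits}.

\subsection{Exploring a component}
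For $K\subseteq U$, let $J(K)=\{j:T_j\cap K\neq\emptyset\}$. Whether $K$ is a component of $\Gamma(x)$ depends only on the bits indexed by $J(K)$. For $a\in\mathbb R^n$, with Euclidean norm $|a|$, put
\[
M_a(K)=\sum_{j\in J(K)}a_j\chi_j .
\]

\begin{lemma}\label{l.explore}
We have $\E\sum_K M_a(K)^2\leq kL|a|^2$, where $K$ runs over the components of $\Gamma(X)$.
\end{lemma}

\begin{proof}
We may assume that $a_j=0$ whenever $s_j=0$, and that $|a|=1$. Put $Q(K)=\sum_{j\in J(K)}a_j^2$, and let $K_u$ be the component containing the port $u$. A component with $Q(K)=0$ has $M_a(K)=0$, so
\begin{equation}\label{e.spread}
\sum_KM_a(K)^2=\sum_{j:\,a_j\neq0}a_j^2\sum_{K:\,j\in J(K)}\frac{M_a(K)^2}{Q(K)}
\leq\sum_{j:\,a_j\neq0}a_j^2\sum_{u\in T_j}\frac{M_a(K_u)^2}{Q(K_u)} .
\end{equation}

Fix $j$ with $a_j\neq 0$, and fix $u\in T_j$. We explore $K_u$ as follows. First query $X_j$. At each later step, consider the component of $u$ in the union of $\Gamma$ and the graphs chosen at the switches queried so far. If it meets $T_i$ for some unqueried $i$, query the least such $i$. Otherwise stop. When the process stops, this component is $K_u$ and the queried set is $J(K_u)$.

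Let $M_t$ and $Q_t$ be the sums of $a_i\chi_i$ and of $a_i^2$ over the first $t$ queries, kept constant after the process stops. The index of query $t$, and hence $Q_t$, is determined by the earlier answers, while the new bit is independent of them. So for $t\geq2$,
\[
\E\Bigl[\frac{M_t^2}{Q_t}\Bigm|\text{earlier answers}\Bigr]
=\frac{M_{t-1}^2+Q_t-Q_{t-1}}{Q_t}
\leq\frac{M_{t-1}^2}{Q_{t-1}}+\log\frac{Q_t}{Q_{t-1}} .
\]
Now $\E[M_1^2/Q_1]=1$, $Q_1=a_j^2$ and $Q_n\leq1$. Therefore $\E[M_a(K_u)^2/Q(K_u)]\leq1+\log(1/a_j^2)$. By \eqref{e.spread}, the required expectation is at most $k\sum_ja_j^2\bigl(1+\log(1/a_j^2)\bigr)$. This is at most $kL$, since the probability vector $(a_j^2)$ has entropy at most $\log n$.
\end{proof}

A \emph{local function} assigns to each $K\subseteq U$ a real number $\varphi(K)$, which may depend on the bits indexed by $J(K)$ but on no others.

\begin{lemma}\label{l.var}
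Let $\varphi$ be a local function, and let $\Phi=\sum_K\varphi(K)$, summed over the components of $\Gamma(X)$. Then
\[
\Var\Phi\leq kL^2\;\E\sum_K\varphi(K)^2 .
\]
\end{lemma}

\begin{proof}
For a fixed set $K\subseteq U$, the variable $\mathbf 1\{K\text{ is a component}\}\,\varphi(K)$ is independent of $X_j$ when $j\notin J(K)$. Summing over $K$, we find that for every unit vector $a$,
\[
\sum_ja_j\E[\Phi\chi_j]=\E\sum_K\varphi(K)M_a(K)\leq\Bigl(kL\;\E\sum_K\varphi(K)^2\Bigr)^{1/2},
\]
by the Cauchy--Schwarz inequality and Lemma~\ref{l.explore}. Thus $\sum_j\E[\Phi\chi_j]^2\leq kL\,\E\sum_K\varphi(K)^2$. Apply this conditionally on each $\F_t$, and use \eqref{e.vardec} and \eqref{e.harm}.
\end{proof}

\begin{corollary}\label{c.Y}
Let $Y_a=\sum_ja_j\chi_jm_j$. Then $\Var Y_a\leq k^2L^3|a|^2$.
\end{corollary}

\begin{proof}
Exchanging the order of summation gives $Y_a=\sum_K\varepsilon(K)M_a(K)$. Apply Lemma~\ref{l.var} to the local function $\varepsilon M_a$, and then apply Lemma~\ref{l.explore}.
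\end{proof}

\subsection{The sensitivity of the variance}
Let $\delta_j$ and $w_j$ be the changes in $\E h$ and in $\Var h$ when the $j$th bit is fixed to $1$ instead of $0$. Put $\theta_j=\E[m_j^2\chi_j]$.

\begin{proposition}\label{p.sens}
Let $\sigma^2=\Var h$. Then
\[
\Bigl(\sum_js_j^2w_j^2\Bigr)^{1/2}\leq 4kL^{3/2}\sigma+|\theta| .
\]
If the system is two-level, then $|\theta|\leq2k\sigma$.
\end{proposition}

\begin{proof}
Let $\bar h=h-\E h$. We have $\bar h^2=(\bar h-m_j)^2+2\bar hm_j-m_j^2$, and by \eqref{e.local} the first term on the right is independent of $X_j$. This gives the identity
\begin{equation}\label{e.key}
\E[\bar h^2\chi_j]=2\,\E[\bar h\,m_j\chi_j]-\theta_j .
\end{equation}
For a unit vector $a$, Corollary~\ref{c.Y} gives
\[
\sum_ja_j\E[\bar h\,m_j\chi_j]=\Cov(h,Y_a)\leq kL^{3/2}\sigma .
\]
So the vector $(\E[\bar h^2\chi_j])_j$ has norm at most $2kL^{3/2}\sigma+|\theta|$.

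On the other hand, fixing the $j$th bit to $1$ or to $0$ gives $\bar h$ mean $(1-p_j)\delta_j$ or $-p_j\delta_j$, respectively. Hence
\[
\E[\bar h^2\chi_j]=s_jw_j+(1-2p_j)s_j\delta_j^2 .
\]
Here $|\delta_j|\leq2k$ and $s_j\delta_j=\E[h\chi_j]$. By Bessel's inequality the last terms form a vector of norm at most $2k\sigma$. This proves the first statement.

In a two-level system, $\Delta_j(m_j^2)=\kappa_j\Delta_jm_j=\kappa_j\Delta_jh$. Thus $\theta_j=\kappa_j\E[h\chi_j]$, and Bessel's inequality gives the second statement.
\end{proof}

\section{Gaussian approximation}\label{s.ga}

We now show that insensitivity of the variance forces a Gaussian law. The first result applies to any function $h$ of independent bits. Put $\mu_t=\E[h\mid\F_t]$ and $W_t=\Var(h\mid\F_t)$. Let $\delta_{t,j}$ and $w_{t,j}$ be the quantities $\delta_j$ and $w_j$, computed conditionally on $\F_t$.

\begin{proposition}\label{p.lind}
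Suppose that $|\Delta_jh|\leq b$ everywhere, for all $j$, where $b>0$. Let $B\geq4b$, and put
\[
D=\SSS\Bigl(\frac{s_j^2w_{t,j}^2}{W_t+B^2}\Bigr).
\]
Then $\DD(h)\leq C\bigl(B+bL+\sqrt{LD}+D/B\bigr)$.
\end{proposition}

\begin{proof}
Let $\psi$ be $1$-Lipschitz, and put $H(y,v)=\E\psi(y+\sqrt v\,Z)$ for $v>0$. Then $H_v=\frac12H_{yy}$. Differentiating the Gaussian density gives $|\partial_y^rH|\leq Cv^{-(r-1)/2}$ for $r=1,\dots,4$.

Set $v_t=W_t+B^2$. The number $H(\mu_0,v_0)$ is within $B$ of $\E\psi(\mu_0+\sqrt{W_0}\,Z)$. Since $\mu_n=h$ and $W_n=0$, the number $\E H(\mu_n,v_n)$ is within $B$ of $\E\psi(h)$. It remains to bound the changes in $\E H(\mu_t,v_t)$.

Condition on $\F_t$ and on the next index $j$, and drop the subscripts. Put $q=1-p$. Let $(\mu^i,v^i)$ be the value of $(\mu_{t+1},v_{t+1})$ when $X_j=i$, and let $\bar v=pv^1+qv^0$. Then
\[
(\mu^1,v^1)=(\mu+q\delta,\ \bar v+qw),\qquad(\mu^0,v^0)=(\mu-p\delta,\ \bar v-pw),\qquad v=\bar v+s^2\delta^2 ,
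\]
the last by the law of total variance. We have $|\delta|\leq b$. Standard deviation is a seminorm, so the two conditional standard deviations differ by at most $b$, and hence $|\sqrt{v^1}-\sqrt{v^0}|\leq b$. As $\sqrt{v^i}\geq4b$, it follows that $v^0,v^1,\bar v\in[v/2,2v]$ and that $|w|\leq3b\sqrt v$.

Let $P$ be the smallest axis-parallel rectangle containing $(\mu^0,v^0)$, $(\mu^1,v^1)$ and $(\mu,v)$. Its sides have lengths at most $b$ and $4b\sqrt v$. On $P$ we have
\[
|H_{yyy}|,\ |H_{yv}|\leq C/v,\qquad |H_{yyv}|,\ |H_{vv}|\leq C/v^{3/2} .
\]
In particular, $H_{yy}$ varies by at most $Cb/v$ on $P$. Apply the error formula for linear interpolation to the function $\lambda\mapsto H(\mu+\lambda\delta,\bar v+\lambda w)$ on $[-p,q]$. It gives
\[
pH(\mu^1,v^1)+qH(\mu^0,v^0)-H(\mu,\bar v)=\tfrac12s^2\bigl(\delta^2H_{yy}+2\delta wH_{yv}+w^2H_{vv}\bigr),
\]
with the right side evaluated at some point of $P$. By the mean value theorem and the equation $H_v=\frac12H_{yy}$,
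\[
H(\mu,v)-H(\mu,\bar v)=\tfrac12s^2\delta^2H_{yy},
\]
with the right side evaluated at another point of $P$. Subtracting,
\begin{equation}\label{e.step}
\bigl|pH(\mu^1,v^1)+qH(\mu^0,v^0)-H(\mu,v)\bigr|\leq Cs^2\Bigl(\frac{b\delta^2}{v}+\frac{|\delta w|}{v}+\frac{w^2}{v^{3/2}}\Bigr).
\end{equation}

Let $I=\SSS(s_j^2\delta_{t,j}^2/v_t)$. By concavity,
\[
p\log v^1+q\log v^0\leq\log\bar v\leq\log v-s^2\delta^2/v .
\]
Summing over time gives $I\leq\log(v_0/B^2)$. By \eqref{e.vardec}, $W_0\leq nb^2/4$, and so $I\leq L$. Finally, sum \eqref{e.step} over time, using the Cauchy--Schwarz inequality on the middle term and $v\geq B^2$ on the last. The total is at most $C(bI+\sqrt{ID}+D/B)$, as required.
\end{proof}

Combining this with Section~\ref{s.sw} gives our main tool.

\begin{theorem}\label{t.main}
Let $h$ be the count of a two-level switch system of width $k$ with $n$ switches, evaluated at independent bits with any probabilities. Then
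\[
\DD(h)\leq Ck\,(1+\log n)^{5/2}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{p.sens}, applied conditionally on $\F_t$, gives $\sum_js_j^2w_{t,j}^2\leq36k^2L^3W_t$, the sum being over the unrevealed indices. By \eqref{e.harm}, $D\leq36k^2L^4$ for every $B$. Now apply Proposition~\ref{p.lind} with $b=2k$ and $B=8kL^2$.
\end{proof}

\section{The Las Vergnas polynomial and other topological Tutte polynomials}\label{s.tutte}

In this section $G$ has $m\geq2$ edges, and $A$ is a random set of edges, each included independently with its own probability. There is one switch for each edge $e$, and $X_e=1$ when $e\in A$. We use four basic systems, all with weight $1$.
\begin{itemize}
\item For $c(A)$, the ports are the vertices of $G$, and switch $e$ joins the ends of $e$ when $X_e=1$.
\item For $\rho(A)$, the ports are the vertices of $G^\dagger$, and switch $e$ joins the ends of $e$ in $G^\dagger$ when $X_e=0$.
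\item For $2m-|A|$, each switch has two ports of its own, which it joins when $X_e=1$.
\item For $f(A)$, the ports are the four corners of each edge ribbon, with one further port for each isolated vertex. The fixed edges follow the arcs of the vertex boundaries between ribbons. Switch $e$ uses the two free sides of its ribbon when $X_e=1$, and the two attaching segments when $X_e=0$.
\end{itemize}
Denote the local counts at $e$ by $m^c$, $m^\rho$, $2-X_e$ and $m^f$. Each takes values in $\{1,2\}$. A linear combination of these counts, with coefficients in $[-1,1]$, is the count of the system obtained by placing the basic systems side by side and using the coefficients as weights.

For the first three systems, write
\[
\beta_1=m^c-1,\qquad\beta_2=m^\rho-1,\qquad\beta_3=1-X_e+\beta_2-\beta_1 .
\]
Fix the other bits. By \eqref{e.persp}, exactly one of three cases holds: adding $e$ lowers $c$, or it raises $\rho$, or it does neither. In these cases, respectively,
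\begin{equation}\label{e.types}
(\beta_1,\beta_2,\beta_3)=(1-X_e,\,0,\,0),\qquad(0,\,X_e,\,1),\qquad(0,\,0,\,1-X_e).
\end{equation}

\begin{theorem}\label{t.tutte}
Each of the following variables $Y$ satisfies $\DD(Y)\leq C(\log m)^{5/2}$:
\begin{enumerate}
\item $c(A)$, $\rho(A)$ and $\zeta(A)$, for any graph in a pseudo-surface;
\item $f(A)$ and $n(A)$, for any ribbon graph;
\item $\gamma(A)$ and the Euler genus of $G^A$, for any orientable ribbon graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Up to an additive constant and a factor of $\pm1$ or $2$, each variable is the count of a system of width at most $8$. By Theorem~\ref{t.main}, it suffices to check that these systems are two-level.

This is immediate for $c$, $\rho$ and $f$. For $\zeta$, the local count is $(2-X_e)+m^\rho-m^c=\beta_3+1$, which lies in $\{1,2\}$ by \eqref{e.types}. For $n(A)$, the local count is $m^c-(2-X_e)$. It changes only when $m^c=1$ in both states, and its values are then $-1$ and $0$.

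In an orientable ribbon graph, changing $X_e$ always changes $f$ by $\pm1$. For $\gamma(A)/2$ the local count is $m^c-\frac12(2-X_e)-\frac12m^f$. It changes only when adding $e$ joins two boundary components in the same connected component, and its values are then $-1$ and $0$. For $f(A)+f(E\setminus A)$, the local count is a sum of two terms, each of which alternates between $1$ and $2$ as $X_e$ changes. When the sum changes, its values are $2$ and $4$.
\end{proof}

For an orientable ribbon graph, the exponents of the Bollob\'as--Riordan polynomial are, up to constants, $c(A)$, $n(A)$ and $\gamma(A)$. Those of the Krushkal polynomial are, up to constants and a factor of $2$, $c(A)$, $\rho(A)$, $\gamma_G(A)$ and $\gamma_{G^*}(E\setminus A)$. Theorem~\ref{t.tutte} applies to all of them. For the Las Vergnas polynomial we can also treat the exponents together.

\begin{theorem}\label{t.joint}
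Consider a sequence of graphs in pseudo-surfaces, and put $(h_1,h_2,h_3)=(c(A),\rho(A),\zeta(A))$, with standard deviations $\sigma_1,\sigma_2,\sigma_3$. Suppose that $\min_i\sigma_i/(\log m)^{5/2}\to\infty$ and that the correlation matrices converge. Then $\bigl((h_i-\E h_i)/\sigma_i\bigr)_{i=1}^3$ converges in distribution to the centred Gaussian vector whose covariance is the limiting matrix.
\end{theorem}

\begin{proof}
Let $|u_i|\leq\frac12$, and put $h=\sum_iu_ih_i$ and $\tau^2=\sum_iu_i^2\sigma_i^2$. Up to a constant, $h$ is the count of a system of width $6$ whose local count at $e$ is $u_0+\sum_{i=1}^3u_i\beta_i$, where $u_0=u_1+u_2+u_3$. By \eqref{e.types},
\[
\beta_i^2=\beta_i,\qquad\beta_1\beta_2=\beta_1\beta_3=0,\qquad\beta_2\beta_3=\beta_2 .
\]
The square of the local count is therefore $u_0^2+\sum_i\lambda_iu_i\beta_i$, where the $\lambda_i$ are constants with $|\lambda_i|\leq5$. Since $h_i-\beta_i$ does not depend on $X_e$, conditionally on $\F_t$ we have
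\[
\theta_e=\sum_i\lambda_iu_i\,\E[h_i\chi_e\mid\F_t].
\]
By \eqref{e.vardec}, $\SSS(\theta_e^2)\leq C\tau^2$. Proposition~\ref{p.sens} now gives $D\leq C(L^4+\tau^2/B^2)$. Taking $B=48L^2+\sqrt\tau$ in Proposition~\ref{p.lind}, we obtain
\[
\DD(h)\leq C\bigl(L^{5/2}+\sqrt{L\tau}\bigr).
\]

Let $\sigma_*=\min_i\sigma_i$, fix $t_1,t_2,t_3\in[-\frac12,\frac12]$, and take $u_i=t_i\sigma_*/\sigma_i$. Then $\tau\leq\sigma_*$, so $\DD(\sum_it_ih_i/\sigma_i)=\DD(h)/\sigma_*\to0$. The result follows from the Cram\'er--Wold theorem.
\end{proof}

These results do not extend to the Tutte polynomial of a general matroid perspective, or even of a matroid. In the uniform matroid $U_{r,2r}$, the corank of a uniformly random set $A$ is $\max(r-|A|,0)$. After division by $\sqrt{r/2}$ this tends to $\max(Z,0)$, which is not normal. So $\DD$ has order $\sqrt r$ in this example.

\section{Genus distributions and Eulerian circuits}\label{s.genus}

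\subsection{Rotation systems}
A random rotation at a vertex of large degree is not a single bit. We must build it from switches, and do so without losing the two-level property.

\begin{lemma}\label{l.perm}
Let $\pi_1,\dots,\pi_r$ be independent random permutations of a finite set $\Omega$. Suppose that each is either constant or takes two values of the form $(a\,b)$ and $(a\,c)$. Then the number of cycles of $\pi_r\cdots\pi_1$ is the count of a two-level system of width $6$, with one switch for each non-constant factor.
\end{lemma}

\begin{proof}
We may assume $r\geq2$ by adding an identity factor. Take the ports $\Omega\times\mathbb Z_r$, all of weight $1$, and join $(\omega,t-1)$ to $(\pi_t\omega,t)$. The components correspond to the cycles of the product. If $\pi_t$ is not constant, put $S=\{a,b,c\}$. Only the edges leaving $S\times\{t-1\}$ depend on $\pi_t$, so we take $T_t=S\times\{t-1,t\}$.

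Following the edges forward from $S\times\{t\}$ until they first reach $S\times\{t-1\}$ defines a permutation $\eta$ of $S$, which does not depend on $\pi_t$. The local count is the number of cycles of $\eta\pi_t$ on $S$. The two possible products have the same sign. So their numbers of cycles are both $2$, or both lie in $\{1,3\}$. Thus $\kappa_t=4$.
\end{proof}

\begin{theorem}\label{t.genus}
Let $G$ be a connected graph with $m\geq2$ edges, and let $g$ be the genus of a uniformly random rotation system. Then
\[
\DD(g)\leq C(\log m)^{5/2}.
\]
In particular, the genus distributions of any sequence of connected graphs with $\Var g/(\log m)^5\to\infty$ are asymptotically normal.
\end{theorem}

\begin{proof}
Label the half-edges at a vertex by $1,\dots,d$. If the $r_i$ are independent, with $r_i$ uniform in $\{1,\dots,i-1\}$, then $(2\;r_2)(3\;r_3)\cdots(d\;r_d)$ is a uniformly random $d$-cycle. Indeed, the factor $(i\;r_i)$ inserts $i$ at a uniformly random place in the cycle formed by the earlier factors (this is Sattolo's method \cite{Sa}).

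We replace each factor $(i\;r_i)$ by factors of the kind allowed in Lemma~\ref{l.perm}. Put $z_1=i$, and introduce new points $z_2,\dots,z_{i-1}$, which are fixed by all other factors of $R\iota$. For $l=1,\dots,i-1$, independently let
\[
\pi_l=\begin{cases}(z_l\;l)&\text{with probability }1/(i-l),\\ (z_l\;z_{l+1})&\text{otherwise.}\end{cases}
\]
The first alternative is certain when $l=i-1$. The least $l$ at which it occurs is uniform in $\{1,\dots,i-1\}$, and we take this $l$ to be $r_i$.

Regarded as edges, the transpositions $\pi_l$ form disjoint paths. The product of the transpositions of a path, in any order, is a single cycle on its points. One path contains the two old points $i$ and $r_i$, and every other path contains exactly one old point. Hence no cycle of $\pi_{i-1}\cdots\pi_1$ consists of new points alone, and erasing the new points from its cycles leaves $(i\;r_i)$. The other factors fix the new points. So replacing $(i\;r_i)$ by $\pi_{i-1}\cdots\pi_1$ in $R\iota$ only inserts the new points into the existing cycles.

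Make this replacement for every $i$ at every vertex. By Lemma~\ref{l.perm}, the number of faces is the count of a two-level system of width $6$ with at most $\sum_v\deg(v)^2\leq4m^2$ switches. (If there are none, $g$ is constant.) Since $g$ is a constant minus half the number of faces, Theorem~\ref{t.main} gives the bound. The final statement follows from \eqref{e.kol}.
\end{proof}

\subsection{Circuit partitions}
A \emph{circuit partition} of a graph with even degrees is a pairing of the half-edges at each vertex. It divides the edges into closed trails, called its circuits. The numbers of partitions with $k$ circuits are the coefficients of the circuit partition polynomial, which is a translate of the Martin polynomial multiplied by the variable.

\begin{theorem}\label{t.euler}
Let $G$ be a graph with even degrees and $m\geq2$ edges, and let $Y$ be the number of circuits of a uniformly random circuit partition. Then $\DD(Y)\leq C(\log m)^{5/2}$.
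\end{theorem}

\begin{proof}
Replace a vertex of degree $d$ by $d$ parallel wires, one continuing each half-edge, and join their far ends in a fixed pairing. Along the wires insert the following independent swaps. For $i=2,\dots,d$ in turn, and for $l=i,i-1,\dots,2$ in turn, exchange the strands in positions $l-1$ and $l$ with probability $(l-1)/l$.

In round $i$, the strand starting in position $i$ ends in each of the positions $1,\dots,i$ with probability $1/i$. By induction, the other $i-1$ strands are in a uniformly random order, independent of the swaps in that round. So the wires realise a uniformly random permutation, and the resulting pairing of the half-edges is uniform. No closed curve lies within the wires of one vertex.

Each swap is a switch that chooses between two pairings of four ports, so its local count is $1$ or $2$. There are at most $4m^2$ switches, and Theorem~\ref{t.main} applies.
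\end{proof}

\subsection{When the variance is large}\label{ss.var}
We finish with conditions that guarantee a limit theorem. We use the following observation. If $Y$ is a function of independent variables and $S_1,\dots,S_t$ are disjoint sets of these variables, then the centred conditional expectations given the $S_i$ are orthogonal, and so $\Var Y\geq\sum_i\Var\E[Y\mid S_i]$. If two assignments to $S_i$, each of probability at least $\alpha$, give conditional expectations differing by $1$, then the $i$th term is at least $\alpha/2$.

\begin{corollary}\label{c.genus}
Fix $\ell$ and $d$. Suppose that a connected graph $G$ with $m$ edges has $t\geq1$ vertex-disjoint subgraphs, each the union of two cycles whose intersection is a single vertex, or a single edge with its two ends. Suppose that each subgraph has at most $\ell$ vertices, all of degree at most $d$ in $G$. Then $\Var g\geq\alpha t$, where $\alpha>0$ depends only on $\ell$ and $d$. In particular, the genus distribution is asymptotically normal if $t/(\log m)^5\to\infty$.
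\end{corollary}

\begin{proof}
Consider one of the subgraphs. Orient its two cycles so that a common edge, if there is one, is traversed in opposite directions. We can then choose the rotations at its vertices so that both cycles bound faces. At a common vertex $v$, each of these faces occupies just one corner. As $\deg(v)\geq3$, there is a third corner, and it belongs to a third face.

These three corners divide the rotation at $v$ into three blocks. Exchanging two of the blocks multiplies $R\iota$ by a $3$-cycle on the three corners, and so merges the three faces into one. This raises the genus by $1$, whatever the rotations outside the subgraph may be. Each of the two assignments has probability at least $(d!)^{-\ell}$. The observation above gives the bound, and Theorem~\ref{t.genus} gives the last statement.
\end{proof}

For example, the corollary applies with $t$ of order $m$ to the grids $P_N\times\dots\times P_N$ of any fixed dimension at least two, and to all simplicial triangulations of bounded degree, of any surfaces.

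For the circuits studied by Las Vergnas, no hypothesis is needed once the surface is fixed.

\begin{corollary}\label{c.lv}
Fix $\eta>0$. Let $G$ be a connected ribbon graph with $m$ edges and Euler genus at most $(1-\eta)m$. Let $Y$ be the number of circuits in a uniformly random non-crossing circuit partition of its medial graph. For large $m$, the variance of $Y$ has order $m$, and the left side of \eqref{e.kol} is $O(m^{-1/4}(\log m)^{5/4})$. The implied constants depend only on $\eta$.
\end{corollary}

\begin{proof}
Here $Y=f(A)$ for a uniformly random $A$. By Euler's formula, $G$ and $G^*$ together have at least $\eta m$ vertices. Since $f_G(A)=f_{G^*}(E\setminus A)$, we may assume that $G$ has at least $\eta m/2\geq2$ vertices. At least half of them have degree at most $8/\eta$. Among these we may greedily choose a set of pairwise non-adjacent vertices whose size has order $m$.

The sets of edges at the chosen vertices are disjoint. At each chosen vertex, compare the assignment that omits all incident edges with one that includes a single non-loop edge. The second gives one fewer boundary component, whatever the other edges may be, and each has probability at least $2^{-8/\eta}$. So $\Var Y$ is at least a constant multiple of $m$. It is at most $m/4$ by \eqref{e.vardec}. Theorem~\ref{t.tutte} and \eqref{e.kol} complete the proof.
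\end{proof}

We do not know whether the factor $(1+\log n)^{5/2}$ in Theorem~\ref{t.main} can be replaced by a constant. If it can, then genus distributions are asymptotically normal whenever their variances tend to infinity.

\end{document}
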